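\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dih}{Dih}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Hurwitz spaces of Galois coverings]
{Hurwitz spaces of Galois coverings of curves of positive genus
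and their birational type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth projective curve of genus $g\geq 1$. Kanev proved that the
Hurwitz spaces of simple coverings of $Y$ of degree $d\leq 5$, with many branch
points and fixed determinant, are unirational. We prove that these are the only
unirational cases, not only among symmetric groups but among all finite groups
$G$ with trivial centre and all generating conjugacy classes of involutions.
Suppose the branch divisor moves in a general complete linear system of large
degree, and exclude $S_3,S_4,S_5$ with their transpositions. Then no component
of the Hurwitz space is uniruled. Every component is of general type if
$g\geq 2$. The same holds for $g=1$, except possibly for four groups, one of
which is $S_6$.
\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the birational type of Hurwitz spaces of coverings of a
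fixed curve $Y$ of genus $g\geq 1$. Such a space maps to $\Pic Y$, so the
question of unirationality is asked about the fibers. Let $\cH^0_{d,A}(Y)$
parametrize the simple coverings of degree $d$ with monodromy group $S_d$ whose
Tschirnhausen module has determinant $A^{-1}$. Kanev proved that
$\cH^0_{d,A}(Y)$ is unirational when $Y$ is elliptic and $d\leq 4$, and deduced
the unirationality of $\mathcal A_3(1,1,d)$ for these $d$ \cite{K1,K2}. He later
proved unirationality for $d\leq 5$, every $g\geq 1$ and large $\deg A$
\cite{K3}. This parallels the theorem of Arbarello and Cornalba for
$\mathbb P^1$ \cite{AC}. Kanev's proofs use the structure theorems for coverings
of small degree (see \cite{CE}), which stop at $d=5$. We show that the
conclusion stops there too, and that no other Galois group gives a further case.

Let $G$ be a finite group with trivial centre, generated by a conjugacy class
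$c$ of involutions. Consider the connected $G$-coverings of $Y$ with local
monodromies in $c$ and branch divisor in a general linear system $|L|$ of large
degree. Our main result (Theorem~\ref{main}) says that every component of their
Hurwitz space has the following type.
\[
\begin{array}{l|c|c}
 & g=1 & g\geq 2\\ \hline
S_3,\ S_4,\ S_5\ \text{(Kanev)} & \text{unirational} & \text{unirational}\\
S_6,\ \ W(D_4)/{\pm1},\ \ (\ZZ/3)^2\rtimes\ZZ/2,\ \ \Dih_5
 & \text{not uniruled} & \text{general type}\\
\text{every other pair }(G,c) & \text{general type} & \text{general type}
\end{array}
\]
In the first two rows $c$ is the class of transpositions or reflections. In
particular, when $\deg A$ is large, $\cH^0_{d,A}(Y)$ is unirational if and only
if $d\leq 5$. Every nonabelian simple group falls in the last row.

The threshold $d=6$ is already visible for two branch points on an elliptic
curve. There the Hurwitz space is an open subset of the modular curve $X(d)$
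\cite{Kani}, whose genus is $0$ for $d\leq5$, is $1$ for $d=6$, and exceeds $1$
for $d\geq 7$. To our knowledge the case of fixed $d\geq 6$ and many branch
points was open for every $Y$ of positive genus. For coverings of $\mathbb P^1$
see Geiss \cite{Ge}, who proves unirationality for $d=6$ in many small genera,
and Farkas and Mullane \cite{FM}, who study the Kodaira dimension when the
branch points are ordered.

The proof bounds the degree of the canonical class on moving curves. Every
irreducible representation of $G$ gives a vector bundle on $Y$, and we first
show that it is semistable for a general covering with many branch points
(Theorem~\ref{ss}). For the Tschirnhausen module this is known
\cite{K2,DP,CLV}. Our argument differentiates the Harder--Narasimhan filtration
along isomonodromic deformations, an idea taken from \cite{BHH,LL}.
Bogomolov's inequality and the Hodge index theorem then give linear inequalities
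among the collisions of branch points in a one-parameter family (Section~3).
Bogomolov's inequality for the Tschirnhausen and Casnati--Ekedahl bundles was
used on Hurwitz spaces by Patel \cite{Pa} and by Bujokas and Patel \cite{BP}.
The latter paper is the closest to our method. Over an elliptic curve it
expresses $(5+6/d)\lambda-\delta$ through the two Bogomolov classes, and the
coefficient $6-d$ appears there. In Section~4 we compare our inequalities with
the canonical class of a smooth model, using ages in the manner of Reid and Tai
(cf.\ \cite{HM}). This reduces the theorem to a spectral problem about the class
$c$, which is solved in Section~5.

We do not determine the Kodaira dimension for the second row when $g=1$, and we
do not compute how many branch points are needed. The classification of finite
simple groups is used once, in Case~3 of Proposition~\ref{class}. It is not
needed for symmetric groups.

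\begin{notation}
We work over $\CC$. The curve $Y$ is smooth, projective and connected, of genus
$g\geq 1$. We write $\{x\}$ for the fractional part of a real number $x$, and
$\|x\|$ for its distance to $\ZZ$. The dihedral group of order $2m$ is $\Dih_m$.
We put $G_{18}=(\ZZ/3)^2\rtimes \ZZ/2$, with the action by inversion, and
$G_{96}=W(D_4)/{\pm1}=(\mathbb F_2^2\oplus\mathbb F_2^2)\rtimes S_3$. These
groups and the symmetric groups are taken with their reflections or
transpositions. The monodromy of a loop is the deck transformation by which it
acts. Semistability means slope semistability.
\end{notation}

\section{Preliminaries}

\begin{block}\label{hur}
A pair $(G,c)$ is \emph{admissible} if $G\neq1$ is a finite group with trivial
centre and $c$ is a conjugacy class of involutions which generates $G$. We fix
such a pair and put $N=|c|$. The Hurwitz space $\cH_{G,n}(Y)$ parametrizes the
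connected $G$-coverings $X\to Y$ branched in $n$ points with local monodromies
in $c$. It is nonempty for large even $n$, and it is finite and \'etale over the
space of reduced divisors of degree $n$. It carries a universal covering because
the centre of $G$ is trivial (see \cite{BR}).

For $L\in\Pic^nY$, $n>2g$, let $\cH_{G,L}(Y)$ be the part lying over $|L|$. It
is smooth of dimension $n-g$. If $(G',c')$ is an admissible quotient of $(G,c)$,
then every component of $\cH_{G,L}(Y)$ is finite and \'etale over a component of
$\cH_{G',L}(Y)$.

Apply generic smoothness to the finitely many maps
$(y_i)\mapsto\cO_Y(\sum m_iy_i)$ with $\sum m_i=n$. We find that for general $L$
the differential of the Abel--Jacobi map
\begin{equation}\label{aj}
\textstyle\bigoplus_{y\in \operatorname{Supp}B}T_yY\longrightarrow H^1(Y,\cO_Y)
\quad\text{is onto for every }B\in|L|.
\end{equation}
When $g=1$ the translations of $Y$ act transitively on $\Pic^nY$, so every $L$
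is general.
\end{block}

\begin{lem}\label{crit}
Let $M$ be a smooth projective variety of dimension $m\geq2$, $D$ a reduced
divisor, $Z$ a proper closed subset, and $P$ a big semiample divisor. Call a
nonconstant map from a smooth projective curve $C\to M$ \emph{good} if its image
is not contained in $Z\cup D$ and it meets $D$ transversally at smooth points.
If $K_M\cdot C\geq0$ for all good $C$, then $M$ is not uniruled. If
$K_M\cdot C\geq\varepsilon P\cdot C$ for some $\varepsilon>0$ and all good $C$,
then $M$ is of general type.
\end{lem}
\begin{proof}
A general deformation of a free rational curve is good and has negative
canonical degree. This proves the first statement.

In the second, $K_M$ is pseudoeffective by \cite{BDPP}, so $K_M+tP$ is big for
rational $t>0$. By \cite{BCHM} there is a birational contraction
$M\dashrightarrow M_t$ to a normal projective variety on which the transform
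$A_t$ of $K_M+tP$ is ample, with $A_t^m=\vol(K_M+tP)$. General complete
intersection curves of large multiples of $A_t$ lie in the locus where the
inverse map is an open embedding, and they are good curves of $M$. Computing on
a common resolution and using the Khovanskii--Teissier inequality, we get
\[
A_t^m\geq\varepsilon\, P\cdot A_t^{m-1}
\geq\varepsilon\,(P^m)^{1/m}(A_t^m)^{(m-1)/m}.
\]
So $\vol(K_M+tP)\geq\varepsilon^mP^m$. Now let $t\to0$.
\end{proof}

\begin{block}\label{chern}
Let $W$ be a smooth projective surface and $\bigcup D_j$ a simple normal
crossing divisor. Suppose given a $G$-covering of its complement and a
$G$-module $V$. For each $j$ let $\Gamma_j$ be a semisimple endomorphism such
that $\exp(2\pi i\Gamma_j)$ is the monodromy around $D_j$. Assume that
$\Gamma_j$ is flat on a punctured tubular neighborhood of
$D_j\setminus\bigcup_{k\neq j}D_k$, and that $\Gamma_j$ and $\Gamma_k$ commute
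at each crossing. In local coordinates the sections $x^{\Gamma_j}y^{\Gamma_k}v$,
$v\in V$, generate a vector bundle on $W$ which has a logarithmic connection
with residues $\Gamma_j$. By \cite{Oh} or \cite[Appendix~B]{EV} its Chern
classes are
\begin{equation}\label{oh}
c_1=-\sum_j\tr(\Gamma_j)D_j,\qquad
2\ch_2=\sum_j\tr(\Gamma_j^2)D_j^2+2\sum_{\text{crossings}}\tr(\Gamma_j\Gamma_k).
\end{equation}

We use Bogomolov's inequality in the following form. If a bundle $E$ of rank $r$
on $Y\times C$ is semistable on a general fiber $Y\times\{t\}$, then
\begin{equation}\label{bog}
2\ch_2(E)\leq c_1(E)^2/r.
\end{equation}
Indeed, otherwise $E$ has a subsheaf $E'$ such that
$c_1(E')/\operatorname{rk}E'-c_1(E)/r$ lies in the positive cone
\cite[\S7.3]{HL}, and $E'$ destabilizes the general fiber.
\end{block}

\section{The vector bundles of a general covering}

\begin{block}\label{wm}
A \emph{weighted module} is a unitary $G$-module $V$ with Hermitian operators
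$R_a$, $a\in c$, such that $R_{hah^{-1}}=hR_ah^{-1}$ for $h\in G$ and
$\exp(2\pi iR_a)=a$. It is \emph{simple} if the $R_a$ have no common invariant
subspace other than $0$ and $V$, and their average is a scalar $\alpha$. An
irreducible $G$-module with $R_a=(1-a)/4$ is simple. We call such modules
\emph{standard}. They have $\alpha>0$ unless they are trivial.

A covering $X\to Y$ determines a vector bundle $E_V$ on $Y$. Its local sections
are the equivariant meromorphic maps $f$ from $X$ to $V$ which are holomorphic
off the ramification points and satisfy the following condition. At a point
fixed by $a$, the map $z^{-R_a}f$ is a holomorphic function of a coordinate $z$
on $Y$ centred at the branch point. One has $\deg E_V=-n\tr R_a$. For the
standard module $(d-1,1)$ of $S_d$ we get the Tschirnhausen module.

A subbundle $\cS\subset E_V$ gives an equivariant holomorphic map
$x\mapsto\cS_x$ from $X$ to a Grassmannian of $V$. We call $\cS$
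\emph{invariant} if every $\cS_x$ is a $G$-submodule.
\end{block}

\begin{lem}\label{gap}
Let $X\to Y$ be general in a component of $\cH_{G,n}(Y)$. If $\cS$ is a term of
the Harder--Narasimhan filtration of $E_V$ and
$\mu_{\min}(\cS)>\mu_{\max}(E_V/\cS)+1$, then $\cS$ is invariant.
\end{lem}
\begin{proof}
The filtration extends by subbundles over a small open subset of the Hurwitz
space, on which the branch points $z_1,\dots,z_n$ are coordinates.
Differentiation $\partial_i=\partial/\partial z_i$, with the point of $Y$ held
fixed, maps $E_V$ to $E_V(z_i)$. It induces a homomorphism
$\cS\to(E_V/\cS)(z_i)$, which vanishes by the hypothesis on slopes. So the
subspace $\cS_x$ stays constant when $z_i$ moves.

Take $x$ near a point over $z_i$ fixed by $a$, and move $z_i$ once around the
image of $x$. This carries $x$ to $ax$, hence $\cS_x=\cS_{ax}=a\cS_x$. Since $X$
is connected, this holds for all $x\in X$. Every $a\in c$ has a fixed point, and
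$c$ generates $G$.
\end{proof}

\begin{thm}\label{ss}
Let $V$ be a simple weighted module of dimension $r$, and let
$n\geq 2r^2(r^2+2g)$. Then $E_V$ is semistable for a general covering in every
component of $\cH_{G,n}(Y)$.
\end{thm}
\begin{proof}
We may assume $r>1$. Let $\mathfrak l\subset\End V$ be the complex Lie algebra
generated by the $R_a$, with the Hilbert--Schmidt product. The operators
$\ad R_a$ make it a weighted module, and their average is zero. The
corresponding bundle $\mathcal L$ is a subbundle of $\End E_V$ of degree $0$.

Let $P_a$ be the orthogonal projection of $\mathfrak l$ onto $\CC R_a$. The
operators $R'_a=\ad R_a+P_a$ define a second weighted module. Its bundle
$\mathcal L'\subset\mathcal L$ consists of the sections $\theta$ such that, at
every branch point, the product of $\theta$ with the residue of $E_V$ has trace
zero.

\smallskip\noindent\emph{Step} 1.
\emph{A nonzero invariant subbundle $\cS\subset\mathcal L'$ has degree at most
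$-n/2$.}
Let $x_0$ be a point over $z_i$ fixed by $a$. Let $p(x)$ be a local Pl\"ucker
vector of $\cS_x$ with $p(x_0)\neq0$. Then $\det\cS$ is generated near $z_i$ by
$z^{h_i}p$ for some $h_i\in\frac12\ZZ$. The tautological bundle of a
Grassmannian has nonpositive degree on $X$, so $\deg\cS\leq-\sum h_i$.

The vector $z^{h_i-R'_a}p$ is holomorphic, where $R'_a$ acts on the exterior
power as a derivation. So $h_i$ is at least every eigenvalue of $R'_a$ which
occurs in $p(x_0)$. If $\pi$ is the orthogonal projection onto $\cS_{x_0}$, it
follows that
\[
h_i\geq\tr(\pi R'_a)=\tr(\pi P_a)\geq0 .
\]
Here $\tr(\pi\ad R_a)=0$ by averaging, because $\pi$ commutes with $G$.

Suppose $h_i=0$. Then $p(x_0)$ is an eigenvector of $R'_a$ and $\pi P_a=0$. So
$\cS_{x_0}$ is orthogonal to $R_a$ and stable under $\ad R_a$. By $G$-invariance
this holds for all $a\in c$. The orthogonal complement of $\cS_{x_0}$ then
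contains all $R_a$ and is stable under all $\ad R_a$. Hence it equals
$\mathfrak l$, a contradiction. So $h_i\geq\frac12$ for all $i$.

\smallskip\noindent\emph{Step} 2.
\emph{$H^0(\mathcal L'\otimes K_Y)=0$.}
Let $\cS$ be the first term of the Harder--Narasimhan filtration of
$\mathcal L'$ which is followed by a drop of slope greater than $1$. If there is
none, let $\cS=\mathcal L'$. By Lemma~\ref{gap} and Step~1 we have
$\mu(\cS)\leq-n/2r^2$. Hence $\mu_{\max}(\mathcal L')\leq r^2-1-n/2r^2<2-2g$.

\smallskip\noindent\emph{Step} 3.
Suppose $E_V$ has a nontrivial Harder--Narasimhan filtration $F_\bullet$. Recall
that tensor products of semistable bundles are semistable. If $\mathcal L$ were
semistable, the map $\mathcal L\otimes F_1\to E_V/F_1$ would vanish. The fibers
of $F_1$ would then be stable under all $R_a$, contradicting simplicity.

So $\mathcal L$ has a semistable subbundle $\mathcal M$ of positive degree, and
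$\mathcal M$ maps each $F_j$ into $F_{j-1}$. Since $g\geq1$, Riemann--Roch gives
a nonzero $\theta\in H^0(\mathcal M\otimes K_Y)$.

Let $\Omega_i$ be the matrix of $\partial_i$ in a local frame adapted to
$F_\bullet$. A change of adapted frame conjugates $\Omega_i$ and adds a matrix
which preserves the filtration. Therefore $\tr(\theta\Omega_i)$ is a global
meromorphic $1$-form on $Y$. It has at most a simple pole, at $z_i$, so its
residue there is zero. Up to sign this residue is the trace of $\theta(z_i)$
times the residue of $E_V$. This holds for all $i$, so
$\theta\in H^0(\mathcal L'\otimes K_Y)$, contradicting Step~2.
\end{proof}

\section{One-parameter families of coverings}

\begin{block}\label{test}
We attach two kinds of numbers to a tuple $\ba=(a_1,\dots,a_j)$ of elements of
$c$.

Let $V$ be a simple weighted module of dimension $r$. Decompose
$V=\bigoplus V_\nu$ into subspaces irreducible under
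$R_{a_1},\dots,R_{a_j}$. Let $m_\nu$ be the mean of the eigenvalues of
$\sum_iR_{a_i}$ on $V_\nu$. Put
\[
w_V(\ba)=\frac1r\sum_\nu\sum_\theta
\bigl((m_\nu-j\alpha)^2+\|\theta-m_\nu\|^2\bigr),
\]
where $e^{2\pi i\theta}$ runs over the eigenvalues of $a_1\cdots a_j$ on
$V_\nu$, with multiplicity. For $j=1$ this is the variance of the eigenvalues of
$R_a$.

Let $P$ be a positive semidefinite $G$-invariant form on $\mathbb R^c$ whose
kernel contains the constants. Let $m(\ba)\in\mathbb R^c$ be the sum over $i$ of
the uniform probability measures on the conjugacy classes of the $a_i$ in
$\langle a_1,\dots,a_j\rangle$. Put $w_P(\ba)=P(m(\ba),m(\ba))$.

A \emph{test function} is a finite combination $w$ of the $w_V$ and $w_P$, with
positive coefficients, such that $w(a)=1$. It satisfies $w\geq0$ and
$w(a,\dots,a)=j^2$. We call $w$ \emph{sufficient} if the following hold.
\begin{itemize}
\item[(T1)] $w(a,b)\geq4/\ord(ab)$ for all $a,b\in c$.
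\item[(T2)] $w(a,b,b')+\ell\, w(b,b')>1$ whenever $\ell\in\frac12\ZZ$,
$\ell\geq0$, $a$ commutes with $bb'$, and $aba=(bb')^{2+2\ell}b$.
\item[(T3)] Every proper subgroup generated by a subset of $c$ fixes a nonzero
vector in some nontrivial standard module which occurs in $w$.
\end{itemize}
We call $w$ \emph{strict} if moreover (T1) is strict for $a\neq b$, and $w>0$ on
all tuples of length at most $4$.
\end{block}

\begin{block}\label{setting}
Fix a sufficient test function $w$, a large $n$, a general $L$, and a component
$H$ of $\cH_{G,L}(Y)$. Let $\overline H$ be a smooth compactification with a
morphism to $|L|$. The preimage of the discriminant is
$D=\overline H\setminus H$. By Theorem~\ref{ss} the bundles $E_V$ of all modules
occurring in $w$ are semistable outside a proper closed subset $Z$ of
$\overline H$. Let $C\to\overline H$ be good in the sense of Lemma~\ref{crit},
and let $k$ be the degree of $C\to|L|$.

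Let $t\in C$ be a \emph{boundary point}, that is, a point over $D$. Let $\tau$
be a local parameter at $t$. In coordinates centred at their limits, the branch
points are Puiseux series $z_i(\tau)$. A \emph{cluster} is a set $S$ of at least
two indices which, for some $\rho>0$, is an equivalence class of the relation
``$z_i$ and $z_j$ have the same limit and $\ord_\tau(z_i-z_j)\geq\rho$''. Its
\emph{depth} is $r_S=\min_{i,j\in S}\ord_\tau(z_i-z_j)$. Its \emph{children} are
the maximal clusters and single indices into which it splits. We put
$\ell_S=r_S$ if $S$ is maximal, and $\ell_S=r_S-r_{S^-}$ if $S$ is a child of
$S^-$.

In a nearby fiber the clusters are cut out by nested or disjoint discs. Choose
loops adapted to these discs. Each $S$ then has a tuple of local monodromies
$a_i$, $i\in S$, and the tuple of a smaller cluster is a block of consecutive
entries. Let $G_S$ be the group generated by the tuple, $\gamma_S$ its product,
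and $w(S)$ the value of $w$ on it.

We call $t$ \emph{vertical} if the normalization of $Y\times C$ in the covering
is branched along $Y\times\{t\}$. Given a constant $\kappa$, we call $t$
\emph{small} if at most $\kappa$ indices belong to clusters and all depths lie
in $[1/\kappa,\kappa]$.
\end{block}

\begin{pro}\label{ineq}
There is $n_0=n_0(w,g,\kappa)$ such that for $n\geq n_0$ and every good $C$
\begin{align}
\sum_t\sum_S\ell_S\,|S|(|S|-1)&=(2n+2g-2)k,\label{disc}\\
\sum_t\sum_S\ell_S\,(w(S)-|S|)+4\nu_C&\leq(2g-2)k,\label{key}
\end{align}
where $\nu_C$ is the number of small vertical points.
\end{pro}
\begin{proof}
\emph{Step} 1. \emph{The surface.}
Make a finite base change $C'\to C$ which splits the branch curve
$B\subset Y\times C'$ into sections $\sigma_i$. We require the ramification
index $b$ at every point over a boundary point to be sufficiently divisible.
Then the covering is unramified along the fibers. Let $k'=k\deg(C'/C)$.

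Let $\rho:W\to Y\times C'$ be obtained by blowing up repeatedly the points where
at least two sections meet. A cluster $S$ gives a chain of $b\ell_S$ successive
centres $p$, and for these we write $S_p=S$. We write $q\leq p$ if $p$ is equal
or infinitely near to $q$. Let $D_p$ and $e_p$ be the strict and total
transforms of the exceptional curve of $p$. Let $\tilde\sigma_i$ be the strict
transform of $\sigma_i$. The $\tilde\sigma_i$ and the fibers over the boundary
form a simple normal crossing divisor.

We have $\sigma_i^2=-\sigma_i\cdot K_Y$. Also $B^2=2nk'$, because all fibers of
$B$ belong to $|L|$. Hence
\begin{equation}\label{self}
\Sigma:=\sum_i\tilde\sigma_i^2=-(2g-2)k'-\sum_p|S_p|,\qquad
B^2=\Sigma+\sum_p|S_p|^2 .
\end{equation}
This gives \eqref{disc}. Apart from the term $4\nu_C$, inequality \eqref{key}
follows once we prove
\begin{equation}\label{basic}
w_*(a)\,\Sigma+\sum_pw_*(S_p)\leq0\qquad\text{for }w_*=w_P\text{ and }w_*=w_V .
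\end{equation}

The monodromy around $D_p$ is $\prod_{q\leq p}\gamma_{S_q}$. Along $D_p$ the
local monodromy group is generated by this element together with $\gamma_{S_p}$
if $p$ is not the last point of its chain, and together with a subgroup of
$G_{S_p}$ if it is. By the choice of $b$ this group always lies in $G_{S_p}$.

\smallskip\noindent\emph{Step} 2. \emph{The functions $w_P$.}
Write $P(a,a')=\langle u_a,u_{a'}\rangle$ for an equivariant family of vectors
$u_a$ in a real orthogonal $G$-module. Then $\sum_au_a=0$. Let $u(S)$ be the
projection of $\sum_{i\in S}u_{a_i}$ to the $G_S$-invariants, so that
$|u(S)|^2=w_P(S)$.

Let $\widetilde W$ be the normalization of $W$ in the covering. It has quotient
singularities, and the components lying over a given $\tilde\sigma_i$ or $D_p$
are disjoint. Give the coefficient $u_a$ to a component of the pull-back of
$\tilde\sigma_i$ with inertia $a$. Give the coefficient $\sum_{q\leq p}u(S_q)$
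to the component of the pull-back of $D_p$ determined by our loops. This vector
is $G_{S_p}$-invariant, so the assignment extends equivariantly to the other
components.

We obtain a divisor with vector coefficients and degree zero on the fibers of
$\widetilde W\to C'$. By the Hodge index theorem its square is nonpositive.
Divided by $|G|$, the square is the second expression in \eqref{oh}, with scalar
products in place of traces. It equals
\[
P(a,a)\Sigma+2\sum_p\sum_{i\in S_p}\langle u_{a_i},u(S_p)\rangle-\sum_p|u(S_p)|^2
=w_P(a)\Sigma+\sum_pw_P(S_p).
\]

\smallskip\noindent\emph{Step} 3. \emph{The functions $w_V$.}
Choose the decompositions $V=\bigoplus V_\nu$ for the various clusters so that
they refine one another as the cluster shrinks. Fix $S$ and diagonalize
$\gamma_S$ on each $V_\nu$. For $p$ in the chain of $S$ we choose a diagonal
logarithm $M_p$ of $\gamma_S$ as follows. On an eigenline in $V_\nu$ with angle
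$\theta$, use only the two values $x,x+1\in\theta+\ZZ$ with
$x\leq m_\nu-\frac12<x+1$. Use them in such proportions that the mean over the
chain is $m_\nu-\frac12$. This is possible because $b$ is sufficiently
divisible.

Take the residue $R_{a_i}$ on $\tilde\sigma_i$, the residue
$\Gamma_p=\sum_{q\leq p}M_q$ on $D_p$, and the residue $0$ on the strict
transforms of the fibers. Inside the chain of $S$ the operator $\Gamma_p$ is
diagonal. At the end of the chain it is scalar on each $V_\nu$. So the
conditions of (\ref{chern}) hold, and we get a bundle $\widetilde E$ on $W$. Let
$E=(\rho_*\widetilde E)^{\vee\vee}$. Then $c_1(E)=-r\alpha B$ and
\[
c_1(\widetilde E)=\rho^*c_1(E)+\sum_p(r\alpha|S_p|-\tr M_p)e_p .
\]
Since $\chi(E)\geq\chi(\rho_*\widetilde E)\geq\chi(\widetilde E)$, Riemann--Roch
and \eqref{oh} give
\begin{equation}\label{rr}
2\ch_2(E)\geq\tr(R_a^2)\Sigma+2\sum_i\tr(R_{a_i}\Gamma_{(i)})
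+\sum_p\bigl(r\alpha|S_p|-\tr M_p-\tr M_p^2\bigr),
\end{equation}
where the middle sum runs over the crossings of the $\tilde\sigma_i$ with the
fibers and $\Gamma_{(i)}$ is the residue on the component crossed.

The middle term equals $2\sum_p\sum_{\nu,\theta}m_\nu(m_\nu-\frac12)$. Put
$m=m_\nu$ and $f=m-\frac12-x$. An eigenline then contributes to \eqref{rr}, on
average over its chain,
\[
2m(m-\tfrac12)+\tfrac12-(m-\tfrac12)^2-f(1-f)=m^2+(f-\tfrac12)^2
=m^2+\|\theta-m\|^2 .
\]
The general fiber of $E$ is a semistable $E_V$. By \eqref{bog} and \eqref{self},
\[
2\ch_2(E)\leq r\alpha^2\Bigl(\Sigma+\sum_p|S_p|^2\Bigr).
\]
The mean of the $m_\nu$ over all eigenlines is $|S_p|\alpha$. Subtracting and
dividing by $r$ gives \eqref{basic}.

\smallskip\noindent\emph{Step} 4. \emph{Small vertical points.}
Let $t$ be such a point. Let $M$ be the monodromy group of a nearby fiber
outside the discs of the maximal clusters. The monodromy around $Y\times\{t\}$
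is nontrivial and centralizes $M$, so $M\neq G$. By (T3) there is a nontrivial
standard $V$ occurring in $w$ in which $\langle c\cap M\rangle$ has nonzero
invariants. The projection $\pi$ onto these invariants commutes with $M$, and
$R_a\pi=0$ for $a\in c\cap M$.

For this $V$ we change the residues in each fiber $F$ over $t$. On the strict
transform of $F$ take $-b\pi$. On the chain of a maximal cluster $S$ choose
logarithms $M_p$ of $\gamma_S\in M$ which commute with $\pi$ and have sum
$b\pi$. On the other chains choose logarithms with sum $0$. All their
eigenvalues can be taken of absolute value at most $\kappa+1$. Put
$\Gamma_p=-b\pi+\sum_{q\leq p}M_q$. This vanishes at the end of every chain, so
the conditions of (\ref{chern}) hold again.

Inequality \eqref{rr} remains valid. The fiber $F$ contributes nothing to its
middle sum, and $O(b)$ to its last sum, with a constant independent of $n$. On
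the other hand $c_1(E)$ acquires the term $b\tr(\pi)F$, which lowers
$c_1(E)^2/r$ by $2\alpha bn\tr\pi$. The terms $w_V(S_p)$ that we have given up
also total $O(b)$. Thus each such fiber allows us to add $b(2\alpha n/r-O(1))$
to the left side of \eqref{basic}. The changes in different fibers are
independent, and $\alpha>0$. For large $n$ this gives the term $4\nu_C$.
\end{proof}

\section{The canonical class}

\begin{block}\label{lattice}
We keep the setting of (\ref{setting}). At a boundary point $t$ choose $b$ so
that the $z_i$ lie in $\cO'=\CC[[\tau^{1/b}]]$. Let
\[
\Lambda=\{\xi\in\cO'^{\,n}:\ \xi_i-\xi_j\in(z_i-z_j)\cO'
\text{ whenever $i,j$ lie in a common cluster}\}.
\]
A basis of $\Lambda$ consists of the characteristic vectors of the maximal
clusters and of the remaining indices, together with the vectors
$\tau^{r_S}1_{S'}$, where $S'$ runs over all but one of the children of each
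cluster $S$. So $\Lambda$ has colength $b\sum_S\ell_S(|S|-1)$ in $\cO'^{\,n}$.

The Galois group $\mu_b$ acts on $\cO'$ and permutes the indices, so it acts on
$\Lambda$. Choose a basis of eigenvectors. For each basis vector $\xi$ there is
a unique $f\in[0,1)$ such that $\tau^f\xi$ is invariant. Let $\age_t$ be the sum
of these $f$. It is a sum of terms $\age(S)$ over the maximal clusters.
\end{block}

\begin{lem}\label{can}
$\displaystyle K_{\overline H}\cdot C\geq(2g-2)k+
\sum_t\Bigl(\age_t+\sum_S\ell_S(|S|-1)-1\Bigr)$.
\end{lem}
\begin{proof}
Near the image of $t$ take coordinates $(\tau,x)$ on $\overline H$ with
$D=\{\tau=0\}$ and $C=\{x=0\}$. The $z_i$ are holomorphic in $(\tau^{1/b},x)$.
Within a cluster each $z_i-z_j$ is a power of $\tau$ times a unit. So a vector
field $\partial$ tangent to $D$ gives an invariant element $(\partial z_i)_i$ of
$\Lambda$.

On the curve $C'$ of the preceding proof let
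$\mathcal T\subset\bigoplus\sigma_i^*T_Y$ be the subsheaf generated at the
boundary points by these lattices of invariants. The pull-back of
$T_{\overline H}(-\log D)$ is a subsheaf of full rank in the kernel of
$\mathcal T\to H^1(Y,\cO_Y)\otimes\cO_{C'}$. This map is onto by \eqref{aj},
since $\mathcal T$ contains the characteristic vectors of the maximal clusters
and of the remaining indices. Comparing degrees we get
\[
-(K_{\overline H}+D)\cdot C\leq-(2g-2)k
-\sum_t\Bigl(\age_t+\sum_S\ell_S(|S|-1)\Bigr).
\]
Finally $D\cdot C$ is the number of boundary points.
\end{proof}

\noindent
For a maximal cluster $S$ put
\[
I(S)=\age(S)+\frac12\sum_{S'\subseteq S}\ell_{S'}\bigl(|S'|-2+w(S')\bigr),
\]
and let $I_t$ be the sum of the $I(S)$ at $t$. Lemma~\ref{can} and one half of
\eqref{key} give
\begin{equation}\label{final}
K_{\overline H}\cdot C\geq(g-1)k+\sum_t(I_t-1)+2\nu_C .
\end{equation}

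\begin{lem}\label{local}
Let $w$ be sufficient.
\begin{itemize}
\item[(i)] If $t$ is not vertical, then $I(S)\geq1$ for every maximal cluster
$S$. If $w$ is strict, equality can hold only for the tuple $(a,a)$ with
$r_S=\frac12$.
\item[(ii)] There is a constant $\kappa$, depending only on $G$, such that every
$t$ with $I_t<2$ is small.
\end{itemize}
\end{lem}
\begin{proof}
Let $j=|S|$ and $r=r_S$. Let $q$ be the denominator of $r$, and $s$ the number
of children of $S$. Let $z_S$ be the mean of the $z_i$, $i\in S$. The children
correspond to the values at $\tau=0$ of $(z_i-z_S)/\tau^r$. These values form a
set stable under $\mu_q$, so $s\geq q$.

The vectors $\bigl((z_i-z_S)^{h+1}/\tau^{hr}\bigr)_{i\in S}$, $0\leq h\leq s-2$,
are eigenvectors in $\Lambda$. They are part of a basis. To see this, apply the
functionals $\xi\mapsto(\xi_i-\xi_{i'})/(z_i-z_{i'})$ at $\tau=0$, with $i,i'$
in different children. Hence
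\begin{equation}\label{age}
\age(S)\geq\sum_{h=0}^{s-2}\{hr\}.
\end{equation}

\smallskip\noindent{\bf Case 1.} $j\geq4$. Here $t$ may be vertical. We claim
that $I^0=\age(S)+(j-2)r/2$ is at least $1$, with equality only if $j=4$. This
suffices, since $I(S)\geq I^0+rw(S)/2$. The claim is clear for $r\geq1$, so let
$r<1$.

If $s>q$, then \eqref{age} gives $I^0\geq(q-1)/2+(j-2)/2q$, and the claim
follows.

If $s=q$, the children are permuted cyclically and $j=qj'$. The right side of
\eqref{age} is $(q-1)/2-(1-r)$, so
\[
I^0\geq(q-3)/2+jr/2\geq(q+j'-3)/2 .
\]
This settles $j'=1$. For $j'\geq2$ let $S'$ denote the child containing $i$. The
vectors with entries $(z_i-z_{S'})\bigl((z_{S'}-z_S)/\tau^r\bigr)^h$,
$0\leq h<q$, are further eigenvectors in $\Lambda$. They are killed by the
functionals above, and they are independent, as the same functionals with $i,i'$
in one child show. They add $(q-1)/2$ to the age. So
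$I^0\geq(2q+j'-4)/2$, which proves the claim.

\smallskip
In the other two cases $t$ is not vertical, so the tuple of $S$ is fixed by the
braid monodromy around $t$.

\smallskip\noindent{\bf Case 2.} $j=2$. The braid consists of $2r$ half twists.
The orbit of $(a,b)$ under the half twist has length $e=\ord(ab)$, so
$2r\geq e$. By (T1), $I(S)\geq rw(a,b)/2\geq1$. For strict $w$ equality forces
$a=b$ and $2r=1$.

\smallskip\noindent{\bf Case 3.} $j=3$. If $r\notin\ZZ$, then $s=3$ and
$\age(S)\geq\{r\}$. So $I(S)\geq\{r\}+r/2+rw(S)/2$ for every $r$, and $q\leq3$.
This proves the assertion unless $r$ is $\frac13$, $\frac12$ or $1$.

If $r=\frac13$, the branch curve is smooth at this point. The three monodromies
are equal, so $w(S)=9$ and $I(S)\geq2$.

If $r=\frac12$, the branch curve has two smooth transversal branches. The tuple
is $(a,b,b)$ up to order, with $a$ and $b$ commuting. Then $w(S)>1$ by (T2), so
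$I(S)>1$.

If $r=1$, write the tuple as $(a,b,b')$. If $S$ contains a smaller cluster $S'$,
let $(b,b')$ be its tuple and put $\ell=\ell_{S'}$. Otherwise put $\ell=0$. The
braid is a full twist followed by $2\ell$ half twists of the last two strands. A
full twist acts by conjugation by $abb'$. Invariance of the first entry says
that $a$ commutes with $bb'$. Invariance of the second then gives
$aba=(bb')^{\pm(2+2\ell)}b$. The sign does not matter, because $a^2=1$ forces
$(bb')^{4+4\ell}=1$. By (T2),
$I(S)\geq\frac12\bigl(1+w(a,b,b')+\ell w(b,b')\bigr)>1$. This proves (i).

\smallskip
For (ii), note that (T1) gives $|S'|-2+w(S')\geq4/|G|$ for every cluster. Also
$r\geq\frac13$ if $j\leq3$, and $I(S)\geq1$ if $j\geq4$. So $I_t<2$ bounds the
number of maximal clusters and all depths. It bounds $q$, since \eqref{age}
gives $\age(S)\geq(q-3)/2$. It then bounds $j$, since $(j-2)/2q<2$, and we have
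$r\geq1/q$.
\end{proof}

\begin{thm}\label{geo}
Suppose $(G,c)$ has a sufficient test function $w$. Let $n$ be large and $L$
general. Then no component of $\cH_{G,L}(Y)$ is uniruled. Every component is of
general type if $g\geq2$, or if $g=1$ and $w$ is strict.
\end{thm}
\begin{proof}
Take $\kappa$ from Lemma~\ref{local}. Put $I'_t=I_t+2$ at small vertical points
and $I'_t=I_t$ elsewhere. By Lemma~\ref{local} we have $I'_t\geq1$ for all $t$,
and $I'_t\geq2$ at vertical points. So \eqref{final} gives
$K_{\overline H}\cdot C\geq(g-1)k$. Now apply Lemma~\ref{crit}, with $P$ the
pull-back of a hyperplane of $|L|$. This proves everything except the last
assertion.

Let $g=1$ and let $w$ be strict. Call $t$ \emph{ordinary} if it is not vertical
and its only cluster is $(a,a)$ with depth $\frac12$. At every other boundary
point $I'_t>1$. Put $\ell_t=\sum_S\ell_S$. Then $I'_t\geq2\ell_t/|G|$. Depths
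and ages lie in $\frac1{n!}\ZZ$, so $I'_t$ takes only finitely many values below
$2$. Hence there is $\varepsilon>0$, independent of $C$, with
\[
K_{\overline H}\cdot C\geq\sum_t(I'_t-1)\geq\varepsilon\ell^*,\qquad
\ell^*=\sum_{t\text{ not ordinary}}\ell_t .
\]
An ordinary point contributes $1$ to the left side of \eqref{key}, and any other
point contributes at least $-n\ell_t$. So there are at most $n\ell^*$ ordinary
points. Now \eqref{disc} gives $2nk\leq(n+n^2)\ell^*$, and Lemma~\ref{crit}
applies.
\end{proof}

\section{The Galois groups}

\noindent
It remains to construct test functions. We do this by hand for seven small
groups, and then by a uniform method when a certain graph on $c$ has spectral
gap greater than $1$. Proposition~\ref{class} shows that these constructions
cover all cases.

\begin{lem}\label{comm}
Let $w$ be a test function built from standard modules and forms $P$, and
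suppose it satisfies \textup{(T1)}. Then \textup{(T2)} holds for all triples in
which $a$ commutes with $b$. In the remaining triples of \textup{(T2)} the
product $ab$ has order $4$.
\end{lem}
\begin{proof}
If $a$ commutes with $b$, it commutes with $b'$. It is then scalar on each
$V_\nu$, and $m(a,b,b')=m(a)+m(b,b')$. Expanding the squares gives
\[
w(a,b,b')=1+w(b,b')+(w(a,b)-2)+(w(a,b')-2)>1 .
\]
In general $(ab)^2=(bb')^{2+2\ell}$, and this element has order at most $2$.
\end{proof}

\begin{pro}\label{small}
The groups $S_6$, $G_{96}$, $G_{18}$ and $\Dih_5$ have sufficient test
functions. The groups $S_7$, $S_8$ and $S_9$ have strict ones.
\end{pro}
\begin{proof}
Let $V$ be standard of dimension greater than $1$, with normalized character
$x=\chi/\chi(1)$. Put $\beta=(1-x(ab))/(1-x(a)^2)$. Decomposing $V$ under
$\langle a,b\rangle$ gives
\[
\frac{w_V(a,b)}{w_V(a)}=
\begin{cases}4-2\beta&\text{if }\ord(ab)=2,\\
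4-\frac{64}{27}\beta&\text{if }\ord(ab)=3.\end{cases}
\]
We take convex combinations of the functions $w_V/w_V(a)$. Let $\beta_2$ and
$\beta_3$ be the corresponding means of $\beta$. Condition (T1) reads
$\beta_2\leq1$ and $\beta_3\leq\frac98$.

For the symmetric groups we need the character values on the identity, a
transposition, a double transposition and a $3$-cycle. They are
$(d-1,d-3,d-5,d-4)$ for the module $(d-1,1)$, and $(5,1,1,-1)$ for $(3,3)$. They
are $(14,4,2,-1)$ for $(4,3)$ and $(4,4)$, and $(42,14,6,0)$ for $(5,4)$. We
obtain the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c}
G&\text{combination}&\beta_2&\beta_3\\ \hline
S_6&\frac25(5,1)+\frac35(3,3)&1&9/8\\
S_7&\frac16(6,1)+\frac56(4,3)&44/45&101/90\\
S_8&\frac16(7,1)+\frac56(4,4)&35/36&161/144\\
S_9&\frac16(8,1)+\frac56(5,4)&167/168&121/112\\
G_{96}&\text{mean of the modules }(3,1)\text{ of its three quotients }S_4&1&9/8\\
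G_{18}&\text{mean of the modules }(2,1)\text{ of its four quotients }S_3&&9/8
\end{array}
\]
In the last two rows, a commuting pair in $G_{96}$ or a pair of distinct
elements in $G_{18}$ becomes equal in exactly one quotient. It has
$\beta=\frac32$ in the others. For $\Dih_5$ take the mean over the two modules
of dimension $2$. For $a\neq b$ this gives
$w(a,b)=8\bigl((\frac3{10})^2+(\frac1{10})^2\bigr)=\frac45$.

So (T1) holds in all cases. No product $ab$ has order $4$, so (T2) follows from
Lemma~\ref{comm}.

For (T3), a proper subgroup generated by transpositions is intransitive, and so
fixes a vector of $(d-1,1)$. A subgroup of $G_{96}$ or $G_{18}$ which maps onto
all the quotients in the table is the whole group. The case of $\Dih_5$ is
clear.

Finally, for $d\geq7$ four transpositions generate an intransitive group. Then
some $m_\nu$ is zero in the module $(d-1,1)$, so $w>0$ on such tuples.
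\end{proof}

\begin{block}\label{graph}
Put $u(1)=0$, and for $e\geq2$ put
\[
u(e)=\frac13+\frac{2}{3e^2}\prod_{p\mid e}(-p),\qquad\text{so that}\qquad
U_e:=\sum_{d\mid e}\varphi(d)u(d)=\frac{(e-1)(e-2)}{3e}.
\]
Here $p$ runs over primes. We have $u(2)=0$, $u(3)=\frac19$, $u(4)=\frac14$ and
$u(5)=\frac15$. Moreover $u(e)\geq\frac15$ for $e\geq4$, $u(e)\geq\frac14$ for
even $e\geq4$, and $u(e)>\frac3{10}$ if $6\mid e$.

Let $U$ be the matrix on $\mathbb R^c$ with entries $u(\ord(ab))$, and let $v$
be its row sum. The Laplacian of this weighted graph is $\Delta=v-U$. Let
$\lambda(G,c)$ be its least eigenvalue on the functions with sum zero. For $S_d$
the graph is the line graph of the complete graph on $d$ vertices, with weights
$\frac19$. Hence $\lambda=d/9$ and $v=(2d-4)/9$.
\end{block}

\begin{pro}\label{spec}
If $\lambda(G,c)>1$, then $(G,c)$ has a strict test function.
\end{pro}
\begin{proof}
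\emph{Step} 1. Let $\Pi$ be the projection onto the functions with sum zero. For
$1\leq\lambda'\leq\lambda(G,c)$ the form $P=\Delta-\lambda'\Pi$ is positive
semidefinite. Put
\[
w_{\lambda'}=w_P+16\sum_{V\text{ standard}}\frac{(\dim V)^2}{|G|}\,w_V .
\]
The sum is a mean over the regular representation. Let $\ba$ have length $j$,
and put $m=m(\ba)$. The element $\sum_am(a)a$ is central in the group algebra of
$\langle\ba\rangle$, and it acts on $V_\nu$ by $j-4m_\nu$. Hence the mean of
$(j-4m_\nu)^2$ is $|m|^2$. Likewise the mean of $(1-4\alpha)^2$ is $1/N$. So the
mean of $16(m_\nu-j\alpha)^2$ is $|m|^2-j^2/N$, and
\begin{equation}\label{wl}
w_{\lambda'}(\ba)=(1+v-\lambda')|m|^2+(\lambda'-1)\frac{j^2}N+Q(\ba)-U(m,m).
\end{equation}
Here $Q(\ba)$ is the mean of $16\|\theta-m_\nu\|^2$ over the regular
representation of $\langle\ba\rangle$.

Consider a pair with $\ord(ab)=e$. Then $m=2/e$ on the $e$ reflections of
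$\langle a,b\rangle$. On characters $\theta\equiv m_\nu$, and on the other
irreducible modules $m_\nu=\frac12$. Therefore $|m|^2=4/e$ and
\[
Q(a,b)=\frac{16}e\sum_{h=1}^{e-1}\Bigl(\frac he-\frac12\Bigr)^2
=\frac4eU_e=U(m,m).
\]
So $w=w_1/v$ is a test function which satisfies (T1) with equality.

\smallskip\noindent\emph{Step} 2. We check (T2) for $w$. By Lemma~\ref{comm} we
may assume that $z=(bb')^{2+2\ell}$ has order $2$. Then $e=\ord(bb')$ is even,
$z$ is central in $\langle a,b,b'\rangle$, and $2+2\ell$ is an odd multiple of
$e/2$.

The measure $m$ equals $2/e$ on the $e$ reflections of $\langle b,b'\rangle$,
and $\frac12$ on $a$ and $az$. The product of $a$ or $az$ with any of these
reflections has order $4$. Thus $|m|^2=\frac4e+\frac12$ and
$U(m,m)=\frac4eU_e+1$.

The half of the regular representation where $z=1$ contributes
$\frac4eU_{e/2}$ to $Q$, by Step~1. On the other half $a,b,b'$ have trace zero
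on each $V_\nu$, so $m_\nu=\frac34$. The angles there are symmetric under
$\theta\mapsto-\theta$, and
$\|\theta-\frac34\|^2+\|\theta+\frac34\|^2\geq\frac18$. So this half contributes
at least $\frac12$. If $e=4$, then $(abb')^2=z$, so $\theta=\pm\frac14$ and the
contribution is $1$.

For $X=Q-U(m,m)$ we get $X\geq-\frac76+\frac8{3e^2}$ in general, and
$X\geq-\frac12$ for $e=2,4$. By \eqref{wl},
\[
w(a,b,b')+\ell w(b,b')=\frac12+\frac{4(1+\ell)}e+\frac Xv\geq\frac32+\frac Xv .
\]
It suffices to show $X>-v/2$. The difference of the characteristic functions of
$a$ and $az$ has Rayleigh quotient $v$, so $v\geq\lambda>1$. This settles
$e=2,4$. For $e\geq6$, the element $a$ has $e$ neighbors with product of order
$4$. Being conjugate to $b$, it also has $\varphi(d)$ neighbors with product of
order $d$ for each $d\mid e$. So
$v\geq\frac e4+\sum_{d\mid e,\,d\neq4}\varphi(d)u(d)>\frac73$, as needed.

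\smallskip\noindent\emph{Step} 3. Take $\lambda'$ slightly larger than $1$ and
normalize $w_{\lambda'}$. Condition (T2) persists, since for each triple only
the least $\ell$ matters. By \eqref{wl} the value on a pair becomes a proper
convex combination of $4/e$ and $4$. So (T1) becomes strict for $a\neq b$. A
proper subgroup fixes a vector in some nontrivial irreducible module, which
gives (T3).

The same remark shows that $w_{\lambda'}(\ba)=0$ only if $\ba$ generates $G$. In
that case vanishing also forces the product of $\ba$ to be scalar in every
irreducible module, hence equal to $1$. This is impossible for length at most
$3$. For length $4$ it makes $G$ a quotient of $\ZZ^2\rtimes\ZZ/2$. Then
$G=A\rtimes\ZZ/2$, with $A$ abelian of odd order and the action by inversion.

For such $G$ we add one more module. Let $V_0$ be irreducible of dimension $2$,
and let $y_a\in V_0$ be an equivariant family of unit vectors with $ay_a=y_a$.
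On $V=V_0\oplus\CC$ put
\[
R_a=\frac{1-a}4-\bigl(\text{orthogonal projection onto }
(\sqrt5\,y_a,\,1)\bigr).
\]
The average of the $R_a$ is $-\frac16$ on $\CC$. It is scalar on $V_0$ and has
total trace $-\frac12$, so it equals $-\frac16$. Neither summand is stable under
$R_a$, so $V$ is simple. On a generating quadruple with product $1$ we have
$w_V=\|\frac23\|^2>0$. Adding a small multiple of $w_V$ and normalizing gives a
strict test function.
\end{proof}

\noindent
Let $\mathcal E$ denote the list $S_3$, $S_4$, $S_5$, $S_6$, $G_{96}$, $G_{18}$,
$\Dih_5$.

\begin{pro}\label{class}
An admissible pair which is not in $\mathcal E$ has an admissible quotient which
is $S_7$, $S_8$ or $S_9$, or which satisfies $\lambda>1$.
\end{pro}
\begin{proof}
We may assume that all proper admissible quotients of $(G,c)$ lie in
$\mathcal E$.

\smallskip\noindent{\bf Case 1.}
\emph{There is a proper admissible quotient $(\bar G,\bar c)$.} Choose one with
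$|\bar c|$ maximal, and let $K$ be the kernel. Since $G$ acts faithfully on $c$,
the fibers of $c\to\bar c$ have $q\geq2$ elements. The weight of an edge is at
least the weight of its image. So $\lambda\geq q\min(\bar\lambda,\bar v)$. For
the members of $\mathcal E$, in the order listed, $9\min(\bar\lambda,\bar v)$
equals $2,4,5,6,8,8,\frac{36}5$. Hence $\lambda>1$ unless $\bar G=S_3$ and
$q\leq4$, or $\bar G=S_4$ and $q=2$.

In these cases $K$ is solvable, since it embeds in a product of copies of $S_4$.
Let $M=K/K_1$ be a chief factor of $G$. It is an irreducible
$\mathbb F_p\bar G$-module. In $G_1=G/K_1$ the image of $c$ has fibers of some
size $q_1\mid q$ over $\bar c$. We have $q_1>1$. Otherwise the lifts of the
simple transpositions would generate $G_1$ and satisfy the Coxeter relations,
giving $M=1$.

\smallskip\noindent{\bf Subcase 1A.} $\bar G=S_3$. Here $q_1=|[M,a]|=p$. If
$p=2$, then $G_1=S_4$, contrary to the choice of $\bar G$. So $p=q_1=q=3$. Then
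$K_1$ centralizes $c$ and is trivial. Thus $G$ has order $18$ and nine conjugate
involutions. As $G\neq G_{18}$, we have $G=\Dih_9$. Here $u(9)=\frac{25}{81}$,
and $\lambda\geq6u(9)>1$.

\smallskip\noindent{\bf Subcase 1B.} $\bar G=S_4$. Now $q_1=q=2$, so $K_1=1$ and
$|[M,a]|=2$. Hence $M$ is the module $\mathbb F_2^2$. The preimage $O$ of the
Klein four-group has order $16$, and an element of order $3$ acts on it without
nontrivial fixed points. The commutator map $\wedge^2(O/M)\to M$ therefore
vanishes. So $O$ is $(\ZZ/2)^4$ or $(\ZZ/4)^2$, and $G=O\rtimes S_3$ by the
Frattini argument.

The first possibility gives $G_{96}$, because $\mathbb F_2^2$ is a projective
$S_3$-module. In the second, $[O,a]$ is cyclic of order $4$. The graph then
contains $K_{4,4,4}$ with weights at least $\frac19$, and a $4$-cycle with
weights $\frac14$ on each of the three parts. So
$\lambda\geq\min(\frac{12}9,\frac89+\frac12)>1$.

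\smallskip
From now on $G$ has no proper admissible quotient. Dividing by the hypercentre
shows that every proper quotient is nilpotent. Being generated by one class of
involutions, it has order at most $2$. So $G$ has a unique minimal normal
subgroup $M$, of index at most $2$.

\smallskip\noindent{\bf Case 2.} \emph{$M$ is abelian.} Then $G=\Dih_p$ for a
prime $p\geq7$, and $\lambda=pu(p)=(p-2)/3>1$.

\smallskip\noindent{\bf Case 3.} \emph{$M$ is not abelian.} Let $h$ be the
minimum of $N(1-\chi(a)/\chi(1))$ over the nontrivial irreducible characters. It
is an integer. We claim that $\lambda>h/10$.

For a function $f$ on $c$ with sum zero we have
$\sum_{a,b}|f(a)-f(bab)|^2\geq2h|f|^2$. Group the pairs $(a,b)$ according to the
dihedral group they generate, and index its reflections by $\ZZ/e$. The pairs
are $(x,x+i)$ with $i$ a unit, and $bab=x+2i$. Only $e\geq3$ contributes.

On a Fourier mode of order $d\mid e$, the sum $\sum|f(a)-f(b)|^2$ is
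proportional to $t(d)=1-\mu(d)/\varphi(d)$, with $\mu$ the M\"obius function.
The sum $\sum|f(a)-f(bab)|^2$ is proportional to $t(d/\gcd(d,2))$ with the same
factor. The values of $t$ at $1,2,3,4,6$ are $0,2,\frac32,1,\frac12$, and its
other values lie in $[\frac34,\frac54]$. So the second sum is at most the first
when $e$ is odd. It is at most twice the first when $6\nmid e$, and at most
three times the first in general. By (\ref{graph}) this factor is always less
than $10u(e)$. The claim follows, and it suffices to show $h>9$.

If $M=T\times T$ with $T$ simple, then $G=T\wr\ZZ/2$ and $N=|T|\geq60$.
Nonlinear characters satisfy $|\chi(a)|\leq\chi(1)/3$, so $h\geq40$.

Let $M$ be simple, and let $s$ be the least number of elements of $c$ which
generate $G$. In a nontrivial irreducible module $V$ the $(-1)$-eigenspaces of
these elements span $V$. Hence $h\geq2N/s$. The bounds of Guralnick and Saxl
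\cite{GS} (see \cite{YRV} for the sporadic groups) give $s\leq8$, except in the
following cases.
\begin{itemize}
\item $M$ is alternating of degree $m\geq10$. Then $s\leq m-1$ and
$N\geq m(m-1)/2$.
\item $M$ is classical with natural module of dimension $m\geq8$. Then
$s\leq m+1$, and $N\geq2^{m-2}$ by the minimal permutation degrees \cite{KL}.
\item $M$ is exceptional or sporadic. Then $s\leq11$ and $N>50$.
\end{itemize}
In each of these $2N/s>9$.

It remains to treat $s\leq8$ and $N\leq36$. Then $M$ has a proper subgroup of
index at most $36$. By \cite{KL,Atlas} the almost simple groups generated by a
class of at most $36$ involutions are $S_5,\dots,S_9$ with their transpositions
(up to automorphism) and the five below. Their character tables give $h$.
\[
\begin{array}{c|ccccc}
G&A_5&PSL_2(7)&PGL_2(7)&PGL_2(9)&W(E_6)\\ \hline
N&15&21&28&36&36\\
h&12&14&21&27&12
\end{array}
\]
This completes the proof.
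\end{proof}

\begin{thm}\label{main}
Let $Y$ be a smooth projective curve of genus $g\geq1$, and let $(G,c)$ be an
admissible pair. There is $n_0=n_0(G,g)$ with the following property. Let
$n\geq n_0$, let $L\in\Pic^nY$ be general (arbitrary if $g=1$), and let $H$ be a
component of $\cH_{G,L}(Y)$.
\begin{itemize}
\item[(i)] If $(G,c)$ is $S_3$, $S_4$ or $S_5$ with its transpositions, then $H$
is unirational.
\item[(ii)] If $(G,c)$ is $S_6$, $G_{96}$, $G_{18}$ or $\Dih_5$ with its
transpositions or reflections, then $H$ is not uniruled, and it is of general
type when $g\geq2$.
\item[(iii)] For every other pair $H$ is of general type.
\end{itemize}
\end{thm}
\begin{proof}
For $S_d$ the space $\cH_{G,L}(Y)$ is the disjoint union of the spaces
$\cH^0_{d,A}(Y)$ with $A^2\cong L$. So (i) is Kanev's theorem \cite{K3}, which
says that these are irreducible and unirational for $d=3,4,5$ and
$\deg A>40(g-1)+20$.

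Part (ii) follows from Proposition~\ref{small} and Theorem~\ref{geo}.

In (iii), Propositions~\ref{class}, \ref{small} and \ref{spec} give an
admissible quotient with a strict test function. The components of its Hurwitz
space are of general type by Theorem~\ref{geo}. By (\ref{hur}), $H$ is a finite
covering of one of them.
\end{proof}

\begin{cor}
Let $d\geq3$, and let $A$ be a general line bundle of sufficiently large degree
on $Y$. Then $\cH^0_{d,A}(Y)$ is unirational if and only if $d\leq5$. For
$d\geq6$ no component is uniruled. The components are of general type if
$d\geq7$, or if $d=6$ and $g\geq2$.
\end{cor}

\begin{cor}
Let $G$ be a nonabelian finite simple group and $c$ any class of involutions.
For large $n$ and general $L\in\Pic^nY$, every component of $\cH_{G,L}(Y)$ is of
general type.
\end{cor}

\begin{thebibliography}{BCHM}
\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of
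Beniamino Segre}, Math. Ann. 256 (1981), 341--362.
\bibitem[At]{Atlas} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson,
\emph{Atlas of finite groups}, Oxford, 1985.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.
\bibitem[BHH]{BHH} I. Biswas, V. Heu, J. Hurtubise, \emph{Isomonodromic
deformations of logarithmic connections and stability}, arXiv:1505.05327.
\bibitem[BP]{BP} G. Bujokas, A. Patel, \emph{Complete families of generic covers
of elliptic curves}, arXiv:2410.20291.
\bibitem[BR]{BR} J. Bertin, M. Romagny, \emph{Champs de Hurwitz},
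M\'em. Soc. Math. Fr. 125--126 (2011).
\bibitem[CE]{CE} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I},
J. Algebraic Geom. 5 (1996), 439--460.
\bibitem[CLV]{CLV} I. Coskun, E. Larson, I. Vogt, \emph{Stability of
Tschirnhausen bundles}, arXiv:2207.07257.
\bibitem[DP]{DP} A. Deopurkar, A. Patel, \emph{Vector bundles and finite
covers}, arXiv:1608.01711.
\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Logarithmic de Rham complexes and
vanishing theorems}, Invent. Math. 86 (1986), 161--194.
\bibitem[FM]{FM} G. Farkas, S. Mullane, \emph{On the Kodaira dimension of
Hurwitz spaces}, arXiv:2101.12264.
\bibitem[Ge]{Ge} F. Geiss, \emph{The unirationality of Hurwitz spaces of
$6$-gonal curves of small genus}, Doc. Math. 17 (2012), 627--640.
\bibitem[GS]{GS} R. Guralnick, J. Saxl, \emph{Generation of finite almost simple
groups by conjugates}, J. Algebra 268 (2003), 519--571.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
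sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the
moduli space of curves}, Invent. Math. 67 (1982), 23--86.
\bibitem[K1]{K1} V. Kanev, \emph{Hurwitz spaces of triple coverings of elliptic
curves and moduli spaces of abelian threefolds}, Ann. Mat. Pura Appl. 183
(2004), 333--374.
\bibitem[K2]{K2} V. Kanev, \emph{Hurwitz spaces of quadruple coverings of
elliptic curves and the moduli space of abelian threefolds
$\mathcal A_3(1,1,4)$}, Math. Nachr. 278 (2005), 154--172.
\bibitem[K3]{K3} V. Kanev, \emph{Unirationality of Hurwitz spaces of coverings
of degree $\leq5$}, arXiv:1106.1006.
\bibitem[Ka]{Kani} E. Kani, \emph{Hurwitz spaces of genus 2 covers of an
elliptic curve}, Collect. Math. 54 (2003), 1--51.
\bibitem[KL]{KL} P. Kleidman, M. Liebeck, \emph{The subgroup structure of the
finite classical groups}, Cambridge, 1990.
\bibitem[LL]{LL} A. Landesman, D. Litt, \emph{Geometric local systems on very
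general curves and isomonodromy}, arXiv:2202.00039.
\bibitem[Oh]{Oh} M. Ohtsuki, \emph{A residue formula for Chern classes
associated with logarithmic connections}, Tokyo J. Math. 5 (1982), 13--21.
\bibitem[Pa]{Pa} A. Patel, \emph{Special codimension one loci in Hurwitz
spaces}, arXiv:1508.06016.
\bibitem[YRV]{YRV} N. Yang, D. Revin, E. Vdovin, \emph{Baer--Suzuki theorem for
the $\pi$-radical}, arXiv:1911.11939.
\end{thebibliography}
\end{document}
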